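\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Torque and Fermi acceleration in rotating drums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy, Duarte, Gauthier, Graham and San Martin showed that a rotating drum can produce Fermi acceleration when gravitation is present, but not otherwise. We derive both facts from one identity for the torque of gravity, which also corrects two cases of their statements. We give an elementary proof of their theorem on the stationary distribution and the mean flight time in a rough cylinder.
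\end{abstract}

\maketitle

\section{Introduction}

This note concerns particles in a container that turns at a constant rate. The question is whether the moving walls can drive the energy of the particles to infinity, an effect known as Fermi acceleration. Burdzy, Duarte, Gauthier, Graham and San Martin \cite{B} found that the answer depends on the presence of gravitation. In their Theorem~3.5 they also determined the equilibrium of one particle in a rough rotating cylinder.

We give short proofs of the dichotomy and of that theorem. Nothing from \cite{B} is used in the proofs. Statement numbers and corrections refer to the arXiv version of that paper.

We first describe the three models and the idea behind each proof, and then discuss earlier work.

\subsection{A drum containing hard balls}

Let $d\ge2$ and let $H\subset\R^d$ be the plane of the first two coordinates. Write $x=x^H+x^\perp$ for the corresponding orthogonal decomposition, $\calR_\theta$ for the rotation by $\theta$ in $H$, and $Lx=\calR_{\pi/2}x^H$. Note that $\ip{x}{Lx}=0$ and $|Lx|=|x^H|$. The drum rotates in $H$ with angular velocity $\om>0$. In the frame $F$ attached to it, a particle with position $x$ and velocity $v$ at time $t$ has position and velocity
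\[
x^F=\calR_{-\om t}\,x,\qquad v^F=\calR_{-\om t}(v-\om Lx).
\]
The energy in $F$ of balls with masses $m_k$, centers $x_k$ and velocities $v_k$ is
\begin{equation}\label{EF}
E^F=\sum_k \frac{m_k}2\Big(|v_k-\om Lx_k|^2-\om^2|x_k^H|^2\Big)
=\sum_k m_k\Big(\frac{|v_k|^2}2-\om\ip{v_k}{Lx_k}\Big).
\end{equation}
The last expression is the kinetic energy minus $\om$ times the angular momentum. It allows us to work in the inertial frame, where flights are straight lines or parabolas. Without gravitation $E^F$ is conserved, and this bounds the energy (Theorem~\ref{bounded}).

\subsection{A rough cylinder}

A reflection is \emph{Lambertian}, or follows the \emph{Knudsen law}, if it keeps the speed in $F$ and the new direction $u$ in $F$ is drawn afresh with density proportional to $\ip{u}{\bn}_+$. Here $\bn$ is the inward unit normal. Theorem~\ref{knudsen} gives the unique stationary distribution and the mean flight time for such reflections in a cylinder.

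The proof in \cite{B} builds an invariant measure by symplectic geometry, approximates the rough wall by small mirrors, and appeals to coupling and the ergodic theorem. Here both formulas come from Fubini's theorem along chords. For uniqueness, the intermediate value theorem shows that the particle can be aimed at nearby points of the wall, and this is enough because smooth maps take null sets to null sets.

\subsection{A drum under gravitation}

The accelerating trajectory of \cite{B} bounces between two points $p,q$ of a circular wall, fixed in the inertial frame. It is analyzed there by expanding the solution of the reflection equation in powers of the inverse speed and summing the resulting recursion.

We do not need to solve the reflection equation. The sum of $E^F$ and the gravitational potential energy changes only through the torque of gravity, at the rate $\om g x_1$ per unit mass. The horizontal coordinate $x_1$ is linear in time during a flight, so its average is exactly $(p_1+q_1)/2$. Hence the energy grows linearly when $p_1+q_1>0$ (Theorem~\ref{twopoint}). As in \cite{B}, this gives arbitrarily large energies for a rough disc and for nearly circular specular tables. For $p_1+q_1<0$ and for vertical chords the statements in \cite{B} have to be corrected; see Remark~\ref{correct}.

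\subsection{Earlier work}

The three models, the two-point trajectory, and the plan of passing from it to the other tables by continuity and by local deformation of the wall are all due to \cite{B}. The quantity $E^F$ is the classical Jacobi integral. Batisti\'c \cite{Ba} used it to rule out acceleration of one particle in a uniformly rotating billiard. Other rotating billiards are treated in \cite{KP,Si}, and a different mechanism of acceleration in a circle appears in \cite{P}.

Lemma~\ref{chord} is a version of Santal\'o's formula \cite{Sa}, the standard route to mean free paths \cite{C}. For Knudsen billiards in a static domain, the stationary distribution and the mean chord length were found in \cite{CPSV}. Averaging over one cycle to obtain a stationary law (see \cite{A}) and using the Jordan decomposition to prove its uniqueness are standard devices.

\section{Hard balls in a drum of any shape}

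Let a bounded drum $D$ contain finitely many hard balls. Two balls collide elastically, exchanging momentum along their line of centers. A collision with the wall keeps the speed of the ball in $F$; this covers both specular and Lambertian reflections. As usual, collisions are assumed to occur one at a time and not to accumulate. We allow a gravitational acceleration $-ge_2$ with $g\ge0$, and set
\[
J=E^F+g\sum_k m_k\ip{x_k}{e_2}.
\]

\begin{proposition}\label{torque}
Collisions do not change $J$, and between collisions
\begin{equation}\label{dJ}
\frac{dJ}{dt}=\om g\sum_k m_k\ip{x_k}{e_1}.
\end{equation}
\end{proposition}

\begin{proof}
In flight, $|v_k|^2/2+g\ip{x_k}{e_2}$ is constant and
\[
\frac d{dt}\ip{v_k}{Lx_k}=-g\ip{e_2}{Lx_k}+\ip{v_k}{Lv_k}=-g\ip{x_k}{e_1}.
\]
This gives \eqref{dJ}. A collision with the wall preserves the first sum in \eqref{EF}. A collision of balls $j$ and $k$ preserves the second, because it keeps the kinetic energy and changes the angular momentum by a multiple of $\ip{x_j-x_k}{L(x_j-x_k)}=0$.
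\end{proof}

\begin{theorem}[{\cite[Propositions 2.1 and 2.2]{B}}]\label{bounded}
Let $g=0$, $M=\sum_k m_k$ and $R=\sup_{x\in D}|x^H|$. Then $E^F$ is constant, and the kinetic energy never exceeds $2E^F+2M\om^2R^2$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{torque}, and insert $\om\ip{v_k}{Lx_k}\le|v_k|^2/4+\om^2R^2$ in \eqref{EF}.
\end{proof}

\section{One particle in a rough cylinder}\label{seccyl}

Let $g=0$ and consider a point particle with Lambertian reflections in
\[
D_\ell=\{x\in\R^d: |x^H|<\rho,\ |x_k|<\ell\text{ for }3\le k\le d\},\qquad 0<\ell\le\infty .
\]
The boundary consists of the curved face $W$, on which $|x^H|=\rho$, of flat faces, and of edges, which we do not count as parts of faces. We take the mass to be $1$; for mass $m$, replace $E^F$ by $E^F/m$. Fix $E^F=E$. The speed in $F$ at the point $x$ is then
\[
s(x)=\big(2E+\om^2|x^H|^2\big)_+^{1/2}.
\]
Put $s_0=s(0)$, and let $v_*$ be the value of $s$ on $W$. Powers of $s$, including the zeroth, are understood to vanish where $s=0$. Let $\beta_d$ be the volume of the unit ball in $\R^d$.

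As in \cite{B}, the particle starts with $v\ne0$. It is part of the meaning of a stationary distribution that the process started from it is defined for all time: almost surely no edge is hit and reflections do not accumulate.

\begin{theorem}[{\cite[Theorem 3.5]{B}}]\label{knudsen}
Suppose that $v_*>0$.

(i) If $\ell<\infty$, the process $(x^F,v^F)$ has exactly one stationary distribution.

(ii) Under this distribution, $v^F/|v^F|$ is uniform on $S^{d-1}$ and independent of $x^F$, and $x^F$ has the density
\[
\frac{d\,\om^2\,s(x)^{d-2}}{2\pi(2\ell)^{d-2}(v_*^d-s_0^d)},\qquad x\in D_\ell .
\]

(iii) In $D_\infty$, the flight that follows a reflection has mean duration
\[
\E\tau=\frac{\beta_d}{\beta_{d-1}}\cdot\frac{v_*^d-s_0^d}{\om^2\rho\,v_*^{d-1}} .
\]
\end{theorem}

The cases $E\ge0$ and $E<0$, stated separately in \cite{B}, correspond to $s_0=\sqrt{2E}$ and $s_0=0$.

Write the inertial velocity as $v=\om Lx+s(x)u$ with $u\in S^{d-1}$. With $\sigma$ and $A$ denoting surface measure on $S^{d-1}$ and on $\partial D_\ell$, define measures on pairs $(x,v)$ by
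\[
d\mu=s^{d-2}\,dx\,d\sigma(u)\quad(x\in D_\ell),\qquad
d\lambda=s^{d-1}\ip{u}{\bn}_+\,dA(x)\,d\sigma(u)\quad(x\in\partial D_\ell).
\]
Under $\lambda$, the direction $u$ given $x$ is Lambertian. Let $\tau=\tau(x,v)$ be the time at which the ray $x+tv$ leaves $D_\ell$. The next lemma is proved in Section~\ref{secchord}.

\begin{lemma}\label{chord}
For $0<\ell\le\infty$ and Borel functions $f,\varphi\ge0$,
\begin{align}
\int f\,d\mu&=\int\!\int_0^\tau f(x+tv,v)\,dt\,d\lambda,\label{santalo}\\
\int\varphi(x+\tau v)\,d\lambda&=\int\varphi(x)\,d\lambda.\label{landing}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{knudsen}]
\emph{Step 1: the formulas.} With $r=|x^H|$ we have $s\,ds=\om^2r\,dr$ where $s>0$, so
\[
I:=\int_{|x^H|<\rho}s^{d-2}\,dx^H=\frac{2\pi(v_*^d-s_0^d)}{d\,\om^2}.
\]
Thus the distribution in (ii) is $\mu$, normalized. For (iii), apply \eqref{santalo} in $D_\infty$ to a function of $x^\perp$ with integral $1$ (to $f=1$ if $d=2$), and integrate in $x^\perp$ first. Since $\sigma(S^{d-1})=d\beta_d$ and $\int\ip{u}{\bn}_+d\sigma=\beta_{d-1}$, we get
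\[
d\beta_d\,I=2\pi\rho\,v_*^{d-1}\beta_{d-1}\,\E\tau .
\]
This is (iii). From now on $\ell<\infty$.

\smallskip
\emph{Step 2: $\mu$ is stationary.} Start the right-continuous Markov process $Z_t=(x(t),v(t))$ from $\lambda$, normalized. By \eqref{landing} and the reflection law, $Z_\tau$ has the same law as $Z_0$. So no edge is hit, and the flight durations form a stationary positive sequence, whose sum is infinite almost surely. Also $\E\tau<\infty$ by \eqref{santalo}. For bounded $f$ and $h>0$,
\[
\E\int_0^\tau\big(f(Z_{t+h})-f(Z_t)\big)\,dt
=\E\int_\tau^{\tau+h}f(Z_t)\,dt-\E\int_0^hf(Z_t)\,dt=0 .
\]
By \eqref{santalo} and the Markov property, this says that $\mu$ is stationary for $Z$. Since $\mu$ is invariant under the rotations $\calR_\theta$, it is stationary in $F$ as well.

\smallskip
\emph{Step 3: every set $G\subset W$ of positive area is hit with positive probability.} Here points of the wall are labeled by their positions in $F$, and the first flight may end at any point of any face.

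Suppose that it ends at a point $x$ of a flat face. Then $s(x)\ge|v^\perp|>0$. Choose a unit vector $u_0\in H$ with $\om Lx+s(x)u_0\ne0$. All inward directions close to $u_0$ lead to $W$. So we may assume that the particle is reflected at $x\in W$ at time $0$.

Fix $t_0\in(0,1/\om]$ with $\om^2\rho t_0\le v_*$, and let
\[
U(x)=\{y\in W:\ |y-x|<v_*t_0/2,\ \ip{y}{Lx}>0\}.
\]
We claim that every $y\in U(x)$ can be reached in one flight. The velocity $v_t=(\calR_{\om t}y-x)/t$ brings the particle to the wall point $y$ at time $t$. Since $|\calR_{\om t}x-x-\om tLx|\le\om^2\rho t^2/2$, the corresponding speed in $F$ satisfies
\[
\Big|\,|v_t-\om Lx|-\frac{|y-x|}t\Big|\le\frac{\om^2\rho t}2 .
\]
This speed tends to infinity as $t\to0$ and is less than $v_*$ at $t_0$. So it equals $v_*$ for some $t<t_0$. The angle from $x^H$ to $\calR_{\om t}y^H$ lies in $(0,\pi+1)$, so these points differ and the open chord lies in $D_\ell$. The claim follows.

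On the open set of directions $u$ that lead to $W$, the landing point $\calR_{-\om\tau}(x+\tau v)$ is a smooth function of $u$, because $\tau=2\rho\ip{v}{\bn}/|v^H|^2$. A smooth map between manifolds of equal dimension takes null sets to null sets, and the image of this one contains $U(x)$. Hence every subset of $U(x)$ of positive area is hit in one flight with positive probability.

Now take $y\in W$ such that $G$ meets every neighborhood of $y$ in positive area. Subdividing a positively oriented helix from $x$ to $y$ gives points $x=y_0,\dots,y_N=y$ with $y_{i+1}\in U(y_i)$. This condition is open, so it persists when the $y_i$ move in small neighborhoods $O_i$. The particle therefore visits $O_1,\dots,O_{N-1},O_N\cap G$ in turn with positive probability.

\smallskip
\emph{Step 4: uniqueness.} Let $P_t$ be the semigroup in $F$, and let $\nu\neq0$ be the difference of two stationary distributions. Then $\nu^\pm P_t\ge(\nu P_t)^\pm=\nu^\pm$, and the total masses agree. So $\nu^+$ and $\nu^-$ are nonzero stationary measures, carried by complementary sets $B$ and $B^c$.

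For at least one of these sets, say $B$, there is a set $G\subset W$ of positive area from whose points the next flight spends positive expected time in $B$. By Step 3, the process started from $\nu^-$ spends positive expected time in $B$. This contradicts $\nu^-P_t(B)=\nu^-(B)=0$.
\end{proof}

\section{A disc under gravitation}

Let $d=2$ and $g>0$, and consider one point particle of mass $1$. In this section the subscripts $1,2$ on points denote coordinates. The flight from $p$ to $q$ of duration $\tau$ is
\begin{equation}\label{parabola}
x(\xi\tau)=(1-\xi)p+\xi q+\tfrac12g\tau^2\xi(1-\xi)e_2,\qquad 0\le\xi\le1 .
\end{equation}
By \eqref{dJ}, the change of $J$ during this flight is exactly
\begin{equation}\label{gain}
\Delta J=\om g\,\frac{p_1+q_1}2\,\tau .
\end{equation}
All that remains is to check that fast flights exist and stay on the table.

\begin{lemma}\label{flight}
For every $c>0$ there is $J_0=J_0(c,\om,g)$ with the following property. If $|p|=|q|=r\in[1,2]$, $|q-p|\ge c$ and $J\ge J_0$, then exactly one flight from $p$ to $q$ with initial value $J$ stays inside the circle $|x|=r$. It meets the circle transversally at both ends. Its duration is continuous in $(p,q,J)$, and $|q-p|/\tau=\sqrt{2J}+O(1)$ uniformly.
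\end{lemma}

\begin{proof}
Put $a=1/\tau$. By \eqref{parabola}, a flight inside the circle has $g\tau^2/8\le4$, so $a\ge\sqrt{g/32}$. The initial velocity is $a(q-p)+ge_2/(2a)$. Hence, in this range of $a$, the initial value of $J$ is a smooth function $j(a)$ with
\begin{equation}\label{j}
j(a)=\tfrac12|q-p|^2a^2+O(a),\qquad j'(a)=|q-p|^2a+O(1),
\end{equation}
uniformly in $p$ and $q$. For large $J$, the equation $j(a)=J$ thus has exactly one root in this range. The root is simple, hence continuous in the data, and it has the stated size.

Next, $|(1-\xi)p+\xi q|^2=r^2-\xi(1-\xi)|q-p|^2$, so this point has norm at most $r-\xi(1-\xi)c^2/4$. For large $J$ we have $g\tau^2\le c^2/4$, and then \eqref{parabola} gives $|x(\xi\tau)|\le r-\xi(1-\xi)c^2/8$. So the flight stays inside and is transversal at both ends.
\end{proof}

\begin{definition}[{\cite[Definition 4.2]{B}}]
Let $p\ne q$ lie on the unit circle. A \emph{two-point trajectory} consists of flights inside the unit disc, alternately from $p$ to $q$ and from $q$ to $p$, such that each reflection conserves $E^F$, or equivalently $J$. It starts at time $0$ and is continued for as long as possible.
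\end{definition}

\begin{theorem}\label{twopoint}
Let $\kappa=\om g(p_1+q_1)$, take $c=|q-p|$ in Lemma~\ref{flight}, and consider a two-point trajectory with $J(0)\ge J_0$.

(i) If $\kappa>0$, it is defined for all time and $\lim_{t\to\infty}|v(t)|^2/t=\kappa$.

(ii) If $\kappa=0$, it is defined for all time and repeats itself after two flights.

(iii) If $\kappa<0$, it has only finitely many flights.
\end{theorem}

\begin{proof}
By \eqref{gain}, at the reflection times $t_k$ we have
\begin{equation}\label{linear}
J(t_k)=J(0)+\kappa t_k/2 .
\end{equation}
If there are infinitely many flights, then $t_k\to\infty$. Otherwise $J(t_k)$ would stay bounded while the durations tend to $0$, contrary to \eqref{j}. Since $J\ge-\om^2/2-g$ in the unit disc by \eqref{EF}, this proves (iii).

If $\kappa\ge0$, then $J(t_k)\ge J_0$ for all $k$, so Lemma~\ref{flight} always supplies a unique next flight. For $\kappa=0$ all flights start with the same $J$, which proves (ii). For $\kappa>0$ the durations are bounded, so \eqref{dJ} and \eqref{linear} give $J(t)=\kappa t/2+O(1)$. Since $J=|v|^2/2+O(|v|+1)$, we obtain (i).
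\end{proof}

\begin{remark}\label{correct}
Theorem~\ref{twopoint} takes the place of Proposition~4.3 and Corollary~4.5 of \cite{B}. Those statements also claim periodicity when $p_1=q_1\ne0$, and infinitely many flights with $|v|^2/t\to|\kappa|$ when $\kappa<0$ and $p_1\ne q_1$. By \eqref{linear} and (iii), these two claims are false. The argument for the first treats the vertical velocity as constant during a flight. The second is attributed to symmetry, but the mirror image of the drum turns the other way. Neither case is needed for the corollaries below.

The recursion (4.1) of \cite{B} also follows. Let $a,a',a''$ be the inverse durations of three consecutive fast flights. By Lemma~\ref{flight} they differ by $O(1)$, so \eqref{linear} gives $j(a'')-j(a)=\kappa/a+O(a^{-2})$. By \eqref{j},
\[
a''-a=\frac{\kappa}{|q-p|^2a^2}+O(a^{-3}).
\]
For $p_1\neq q_1$ this is that recursion, as the horizontal velocity is $\pm(q_1-p_1)a$.
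\end{remark}

We turn to the two physical models. Let $I_\pm=\{(\cos\theta,\pm\sin\theta):1/2\le\theta\le1\}$. These arcs lie in $\{x_1>1/2\}$, at distance more than $1/2$ from each other. Take $J_0$ from Lemma~\ref{flight} with $c=1/2$, so large that all flights given by the lemma have $\om\tau<1/4$. Fix any $w_0\ge J_0+2g$. A particle in the disc of radius $2$ with $E^F=w_0$ then has $J\ge J_0$.

\begin{corollary}[{\cite[Corollary 4.6]{B}}]
Let the unit disc have Lambertian reflections, and let the particle be emitted from $p\in I_+$ with $E^F=w_0$. For every $w_1$, its kinetic energy exceeds $w_1$ at some time with positive probability.
\end{corollary}

\begin{proof}
Take $q\in I_-$. By Theorem~\ref{twopoint}(i), the kinetic energy of the two-point trajectory exceeds $w_1$ at the end of some flight, say the $N$-th. Its flights are transversal at both ends and otherwise stay off the circle. So the state after $N$ flights depends continuously on the $N$ directions of departure in $F$, and the inequality persists on a nonempty open set of directions. Such a set has positive probability.
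\end{proof}

\begin{corollary}[{\cite[Corollary 4.7]{B}}]
For all $w_1$ and $\eps>0$ there is a rotating table with $C^\infty$ boundary in $\{1<|x|<1+\eps\}$, and a trajectory in it with specular reflections that starts with $E^F=w_0$ and reaches a kinetic energy greater than $w_1$.
\end{corollary}

\begin{proof}
Fix $r_0\in(1,2)$ with $r_0<1+\eps$. Use Lemma~\ref{flight} to build a trajectory that starts with $E^F=w_0$ and visits the arcs $r_0I_+$ and $r_0I_-$ alternately, conserving $J$ at reflections. By \eqref{gain}, each flight increases $J$ by at least $\om g\tau/2$. The durations are bounded below if $J$ is bounded, so $J\to\infty$ however the targets on the arcs are chosen.

As a target runs through its arc, its polar angle varies by $1/2$, while $\om\tau$ varies by less than $1/4$. Its polar angle in $F$ at the time of arrival is therefore continuous and not constant. So we can choose the targets successively in such a way that their angles $\theta_0,\theta_1,\dots$ in $F$ are distinct. Stop at a reflection time $t_N$ by which the kinetic energy has exceeded $w_1$.

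Now use polar coordinates $(r,\theta)$ in $F$. For $0<k<N$, let $v_k^-$ and $v_k^+$ be the velocities in $F$ before and after the reflection at time $t_k$. They have equal lengths, and $v_k^--v_k^+$ has positive radial component. Choose $b_k$ so that $v_k^--v_k^+$ is an outward normal to the curve $r=r_0+b_k(\theta-\theta_k)$ at $(r_0,\theta_k)$. Specular reflection in this curve takes $v_k^-$ to $v_k^+$, and both vectors are transversal to it. Put $b_0=b_N=0$. For $t\ne t_k$ near $t_k$, the trajectory then satisfies both $r<r_0$ and $r<r_0+b_k(\theta-\theta_k)$.

Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ near $0$. Taking differences of angles in $(-\pi,\pi]$, define the table by
\[
r<r_0+\sum_{k=0}^N b_k(\theta-\theta_k)\,\chi\big((\theta-\theta_k)/\delta\big).
\]
For small $\delta$ its boundary is smooth, lies in the annulus, and has the required tangents. Near $t_k$ the defining inequality is a convex combination of the two above, so it holds for $t\neq t_k$. At all other times the trajectory is at a distance from the circle that is bounded below, while the wall has moved by only $O(\delta)$. Hence it is a specular trajectory of this table.
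\end{proof}

\section{The chord formula}\label{secchord}

\begin{proof}[Proof of Lemma \ref{chord}]
Let $f$ be continuous with compact support in $\{v^H\ne0\}$, and let $\psi\in C_c(\R)$. By Proposition~\ref{torque}, $E^F$ is constant along the chords of the convex set $D_\ell$. For fixed $v$, Fubini's theorem along the chords parallel to $v$ gives
\[
\int_{D_\ell}\psi(E^F)f(x,v)\,dx
=\int_{\partial D_\ell}\psi(E^F)\ip{v}{\bn}_+\int_0^\tau f(x+tv,v)\,dt\,dA(x).
\]
Integrate over $v$, using for each $x$ the polar coordinates $v=\om Lx+su$. Then $E^F=E=(s^2-\om^2|x^H|^2)/2$, so
\[
dv=s^{d-1}\,ds\,d\sigma(u)=s^{d-2}\,dE\,d\sigma(u).
\]
Moreover $\ip{v}{\bn}=s\ip{u}{\bn}$, because $Lx$ is tangent to $\partial D_\ell$. Thus the two sides of \eqref{santalo}, as functions of $E$, have the same integral against every $\psi$.

Both sides are continuous in $E$ by dominated convergence. Indeed, on the support of $f$ we have $\tau\le2\rho/|v^H|\le C$, and $\tau$ is continuous in the inward velocity $v$. Also $s^{d-2}$ is continuous at any given $E$ for almost every $x$. So \eqref{santalo} holds for every $E$. It extends to all Borel $f\ge0$, since $\{v^H=0\}$ is null for $\mu$ and $\lambda$.

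Following the chords backwards gives the same formula with $x-tv$ in place of $x+tv$, with $\tau(x,-v)$ in place of $\tau$, and with the measure $d\lambda^-=s^{d-1}\ip{u}{-\bn}_+\,dA\,d\sigma$ in place of $\lambda$. Apply both formulas to the function $f$ that equals, on each chord, the value of $\varphi$ at its final point divided by its duration. This yields
\[
\int\varphi(x+\tau v)\,d\lambda=\int f\,d\mu=\int\varphi(x)\,d\lambda^- .
\]
The measures $\lambda$ and $\lambda^-$ have the same $x$-marginal $\beta_{d-1}s^{d-1}dA$, and \eqref{landing} follows.
\end{proof}

\end{document}
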